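\documentclass[a4paper,11pt]{article}

\usepackage[top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\sep}{\langle \alpha, \beta \rangle}
\DeclareMathOperator{\Sper}{Sper}
\DeclareMathOperator{\supp}{supp}

\title{On an Elementary Proof of the Pierce-Birkhoff Conjecture for Smooth Affine Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We will give a short proof of Wagner's theorem that the coordinate ring of a non-singular affine surface over a real closed field satisfies the Connectedness Conjecture, and hence the Pierce-Birkhoff Conjecture. Valuations, complete ideals and quadratic transformations are not needed. Their place is taken by Taylor's formula and an induction on the degree of a polynomial that goes back to Mah\'e.
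\end{abstract}

\section{Introduction}

The following problem has its origin in a 1956 paper of G.~Birkhoff and R.~S.~Pierce \cite{BP} and is called the \textbf{Pierce-Birkhoff Conjecture}.

\begin{conjecture}[Pierce, Birkhoff]
Every piecewise polynomial function on $\R^{n}$ has the form $\sup_{i} \inf_{j} h_{ij}$ with finitely many polynomials $h_{ij}$.
\end{conjecture}

The same question can be asked for any algebraic set $W \subset R^{n}$ over a real closed field $R$, with the following

\begin{definition}
A function $W \rightarrow R$ is \textbf{piecewise polynomial} if $W$ is covered by finitely many closed semialgebraic sets on each of which the function agrees with a polynomial.
\end{definition}

In 1984, L.~Mah\'e settled the case of the plane \cite{Mah}. In 1989, J.~J.~Madden reduced the general problem to one about pairs of points of the real spectrum and their separating ideals \cite{Mad}. D.~Alvis, B.~L.~Johnston and Madden then used Zariski's theory of complete ideals to follow these ideals through quadratic transformations in dimension two, and announced applications to smooth surfaces (\cite{AJM}, see also \cite{MS}). F.~Lucas, Madden, D.~Schaub and M.~Spivakovsky proposed the Connectedness Conjecture as a route to the problem \cite{LMSS1}, and in 2008 S.~Wagner proved it for non-singular affine surfaces over real closed fields \cite{Wag}, building on \cite{AJM}. Extensions to two-dimensional regular rings, which again rest on valuation theory, are given in \cite{LMSS2} and \cite{LSS1}. In 2026, Z.~Lai, L.-H.~Lim and J.~Ren gave a counterexample to the original conjecture with $n = 30$ and reported others down to $n = 5$ \cite{LLR}.

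In the present paper, we prove Wagner's theorem in its full strength (Theorem \ref{Main}) by elementary means. We do not treat the more general rings of \cite{LMSS2} and \cite{LSS1}. In the essential case, we put the two given points of the real spectrum on one vertical line of a chart of the surface, over a larger real closed field. We then show that a function outside their separating ideal has no zero on the segment between them.

For polynomials in the coordinates of the chart, this is proved by passing from $P$ to $\partial P / \partial Y$ and $P - \frac{Y}{d}\, \partial P / \partial Y$, where $d = \deg_{Y} P$. This induction is Mah\'e's, who used it to construct sup-inf expressions in the plane (\cite{Mah}, see also \cite{Del}). We run it modulo the separating ideal, and we reach arbitrary functions on the surface through a one-sided Taylor estimate. An induction on the degree in one variable, combined with Rolle's theorem and Newton polygons, also occurs in \cite{LSS2}. Sections 2 to 5 consist of known reductions, for which we supply proofs. The new argument is in Sections 6 and 7.

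\section{Pierce-Birkhoff Rings}

Let $A$ be a commutative ring with $1$. For $\alpha \in \Sper A$, let $k(\alpha)$ be the real closure of the ordered quotient field of $A / \supp(\alpha)$, and write $f(\alpha)$ for the image of $f \in A$ in $k(\alpha)$. Unless we say otherwise, $\Sper A$ carries the spectral topology, which is generated by the sets $\{ f > 0 \}$. A point $\gamma$ is a \textbf{specialization} of $\alpha$ if it lies in the closure of $\alpha$, i.e., if $f(\gamma) > 0$ always implies $f(\alpha) > 0$. In the constructible topology, $\Sper A$ is compact (\cite{BCR}, \S 7.1).

\begin{definition}
An \textbf{abstract piecewise polynomial function} is an element $t \in \prod_{\alpha} k(\alpha)$ for which there are closed constructible sets $F_{1}, \ldots, F_{m}$ covering $\Sper A$ and elements $t_{1}, \ldots, t_{m} \in A$ with $t = t_{i}$ on $F_{i}$. If every such $t$ has the form $\sup_{i} \inf_{j} h_{ij}$ with finitely many $h_{ij} \in A$, then $A$ is a \textbf{Pierce-Birkhoff ring}.
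\end{definition}

\begin{theorem}[Madden \cite{Mad}]\label{Pairs}
Let $t$ be an abstract piecewise polynomial function. Suppose that for any two points $\alpha, \beta$ some $h \in A$ satisfies $h(\alpha) \ge t(\alpha)$ and $h(\beta) \le t(\beta)$. Then $t$ is a finite supremum of finite infima of elements of $A$.
\end{theorem}

\begin{proof}
The sets $\{ h \ge t \} \times \{ h \le t \}$ cover $\Sper A \times \Sper A$ and are open in the product of the constructible topologies. By compactness, $h$ can always be taken from a fixed finite set $H \subset A$. Put $u_{\alpha} := \inf \{ h \in H \mid h(\alpha) \ge t(\alpha) \}$. Then $u_{\alpha} \le t$ everywhere, with equality at $\alpha$. Only finitely many different functions $u_{\alpha}$ occur, and $t$ is their supremum.
\end{proof}

\section{Separating Ideals}

The definition and the lemma in this section are due to Madden \cite{Mad}.

\begin{definition}
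The \textbf{separating ideal} $\sep$ of $\alpha, \beta \in \Sper A$ is the ideal generated by the elements $h \in A$ with $h(\alpha) \ge 0$ and $h(\beta) \le 0$.
\end{definition}

\begin{lemma}\label{Sep}
Let $I := \sep$.
\begin{enumerate}
\item[a)] For each $f \in I$, there is an $h \in I$ with $h(\alpha) \ge |f(\alpha)|$ and $h(\beta) \le 0$.
\item[b)] An element $g \notin I$ has the same non-zero sign at $\alpha$ and at $\beta$, and this sign depends only on the class of $g$ modulo $I$.
\item[c)] If $I \neq A$, then $\sqrt{I}$ is the support of a common specialization $\gamma$ of $\alpha$ and $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Write $f = \sum c_{i} h_{i}$ with $h_{i}(\alpha) \ge 0$ and $h_{i}(\beta) \le 0$, and take $h := \sum (1 + c_{i}^{2}) h_{i}$.

b) The first assertion holds because neither $g$ nor $-g$ is one of the generators of $I$. Suppose that $g$ is positive and $g + f$ is negative at both points, where $f \in I$. With $h$ as in a), the element $g + f + h$ is positive at $\alpha$ and negative at $\beta$. So it lies in $I$, and then so does $g$, a contradiction.

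c) By b), the signs at $\alpha$ make $A / I$ a totally ordered ring. Let $u, v \in A / I$ with $|u| \le |v|$. If $v$ is nilpotent, then so is $u$. If $uv$ is nilpotent, then again so is $u$, since $u^{2} \le |uv|$. Hence $\sqrt{I} / I$ is a convex prime ideal, and the ordering passes to the domain $A / \sqrt{I}$. This defines $\gamma$. An element that is positive at $\gamma$ has a positive class in $A / I$, and so it is positive at $\alpha$ and $\beta$.
\end{proof}

\section{Connectedness}

\begin{definition}
Two points $\alpha, \beta \in \Sper A$ have a \textbf{common center} if $\sep \neq A$. They satisfy the \textbf{connectedness condition} if, whenever $g_{1}, \ldots, g_{s} \in A \setminus \sep$, both points lie in a connected subset of $\Sper A$ on which no $g_{j}$ has a zero.
\end{definition}

\begin{remark}
This is the meaning given to having the same center in Section 4 of \cite{Wag}. It would not be enough to ask that $\alpha$ and $\beta$ have the same largest proper convex ideal. On the surface $z^{2} = 1 + x^{2}$ in $R^{3}$, the two ends $x \rightarrow +\infty$ of the curve $y = 0$ have this property, but they lie in different connected components.
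\end{remark}

\begin{theorem}[Lucas, Madden, Schaub, Spivakovsky \cite{LMSS1}]\label{ConnPB}
If all pairs in $\Sper A$ with a common center satisfy the connectedness condition, then $A$ is a Pierce-Birkhoff ring.
\end{theorem}

\begin{proof}
Let $t$ be given by $t_{i}$ on $F_{i}$, let $\alpha \in F_{k}$ and $\beta \in F_{l}$, and put $I := \sep$. We claim that $t_{k} - t_{l} \in I$. We may assume $I \neq A$, and choose a connected set $C \ni \alpha, \beta$ that avoids the zeros of all those differences $t_{i} - t_{j}$ which are not in $I$. Let $F$ be the union of the $F_{i}$ with $t_{i} - t_{k} \in I$, and let $G$ be the union of the others. These closed sets cover $C$, and $F \cap G \cap C = \emptyset$ because $t_{i} = t_{j}$ on $F_{i} \cap F_{j}$. Since $\alpha \in F$, we get $\beta \notin G$, which proves the claim.

Now apply Lemma \ref{Sep} a) to $f = t_{k} - t_{l}$. The element $t_{l} + h$ is at least $t$ at $\alpha$ and at most $t$ at $\beta$, so Theorem \ref{Pairs} applies.
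\end{proof}

From now on, $R$ is a real closed field, $W \subset R^{n}$ is an algebraic set, and $A = \mathcal{P}(W)$ is its coordinate ring. If $K \supset R$ is real closed and $S$ is semialgebraic, then $S_{K}$ denotes the set defined over $K$ by the same formula. A point $a \in W_{K}$ \textbf{represents} $\alpha \in \Sper A$ if $f(a)$ and $f(\alpha)$ have the same sign for all $f \in A$. In this way we regard $W$ as a subset of $\Sper A$. We will use the following textbook facts.

\begin{enumerate}
\item[(F1)] \emph{Transfer.} Semialgebraic sets and maps keep their first-order properties, such as continuity and inequalities between functions, when they are extended from $R$ to $K$ (\cite{BCR}, Chapter 5).

\item[(F2)] There is an isomorphism $S \mapsto \tilde{S}$ from the Boolean algebra of semialgebraic subsets of $W$ onto that of constructible subsets of $\Sper A$. It sends closed sets to closed sets, and semialgebraically connected sets to connected sets. If $a \in W_{K}$ represents $\alpha$, then $\alpha \in \tilde{S}$ if and only if $a \in S_{K}$ (\cite{BCR}, \S 7.2 and Proposition 7.5.1).

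\item[(F3)] Intervals are semialgebraically connected. Every semialgebraic set has a finite partition into relatively closed, semialgebraically connected semialgebraic subsets (\cite{BCR}, \S 2.4).

\item[(F4)] \emph{Amalgamation.} Two real closed extensions of an ordered field $L$ embed over $L$ into a common real closed field (by quantifier elimination and \cite{Hod}, \S 6.4).

\item[(F5)] \emph{Implicit function theorem.} Let $\m$ be the maximal ideal of a point $w \in W$. Suppose that $A_{\m}$ is regular of dimension two and that $x, y \in \m$ generate $\m A_{\m}$. Then $(x,y)$ maps some open semialgebraic neighborhood of $w$ in $W$ homeomorphically onto an open disc around $0$ in $R^{2}$ (\cite{BCR}, \S\S 2.9 and 3.3).
\end{enumerate}

By (F2), a piecewise polynomial function on $W$ extends to an abstract one. So the Pierce-Birkhoff Conjecture holds for $W$ if $A$ is a Pierce-Birkhoff ring. We will obtain connected sets from paths over $K$.

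\begin{lemma}\label{Path}
Let $S \subset W$ be semialgebraic, and let $a, b \in W_{K}$ represent $\alpha, \beta$. If a continuous semialgebraic path in $S_{K}$ joins $a$ to $b$, then $\alpha$ and $\beta$ lie in a connected subset of $\tilde{S}$.
\end{lemma}

\begin{proof}
Partition $S$ into sets $S_{i}$ as in (F3). By (F1), the sets $(S_{i})_{K}$ partition $S_{K}$ and are closed in it. Since intervals of $K$ are semialgebraically connected, the path stays in one $(S_{i})_{K}$. By (F2), $\tilde{S}_{i}$ is connected and contains $\alpha$ and $\beta$.
\end{proof}

\section{The One-Dimensional Case}

The next lemma corresponds to Lemma 5.1 of \cite{Wag}, and its proof follows the same idea.

\begin{lemma}\label{One}
Suppose $I := \sep \neq A$, and let $\p := \sqrt{I}$.
\begin{enumerate}
\item[a)] If $I = \p$, then $\alpha$ and $\beta$ satisfy the connectedness condition.
\item[b)] If $A_{\p}$ is a field or a discrete valuation ring, then $I = \p$.
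\end{enumerate}
\end{lemma}

\begin{proof}
a) Let $\gamma$ be as in Lemma \ref{Sep} c). The set $\{ \alpha, \beta, \gamma \}$ is connected, and an element outside $I = \supp(\gamma)$ has no zero on it.

b) Let $\Pi$ be the non-empty set of those $\pi \in \p$ which generate $\p A_{\p}$. If $\pi \in \Pi$ and $f \in \p \setminus \Pi$, then $\pi + f \in \Pi$. Hence $\Pi$ generates $\p$. Suppose that $I \neq \p$, and pick $\pi \in \Pi \setminus I$. Every $f \in A$ satisfies an equation $vf = 0$ or $vf = u \pi^{e}$ with $u, v \in A \setminus \p$ and $e \ge 0$. Each of $u$, $v$, $\pi$ has the same non-zero sign at $\alpha$ as at $\beta$, so $f$ has the same sign at both points. Thus $\alpha = \beta$. But then $I = \supp(\alpha)$ is prime, contrary to $I \neq \p$.
\end{proof}

\section{Signs, Derivatives and Vertical Segments}

We now come to the central step, which adapts Mah\'e's induction.

\begin{proposition}\label{Segment}
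Let $a, b \in W_{K}$ represent $\alpha, \beta$, and let $x, y \in A$ with $x(a) = x(b) =: \xi$. Let $J \subset K$ be the closed interval with endpoints $y(a)$ and $y(b)$. Let $P \in R[X,Y]$ be such that $P(x,y)$ is positive at $\alpha$ and does not lie in $\sep$. Then $P(\xi, \eta) > 0$ for all $\eta \in J$.
\end{proposition}

\begin{proof}
We use induction on $d := \deg_{Y} P$ and write $P' := \partial P / \partial Y$. By Lemma \ref{Sep} b), $P(\xi, Y)$ is positive at both endpoints of $J$, which settles the case $d = 0$. Let $d > 0$. Since $K$ is real closed, $P(\xi, Y)$ attains its minimum on $J$ at an endpoint or at a zero of its derivative. So we only need to consider $\eta \in J$ with $P'(\xi, \eta) = 0$.

If there is such an $\eta$, then $P'(x,y) \in \sep$, for otherwise the induction hypothesis would apply to $P'$ or to $-P'$ and give $P'(\xi, \eta) \neq 0$. Put
\[ Q := P - \frac{Y}{d}\, P'. \]
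Then $\deg_{Y} Q < d$ and $Q(x,y) \equiv P(x,y)$ modulo $\sep$. Thus $Q(x,y)$ is not in $\sep$, and it is positive at $\alpha$ by Lemma \ref{Sep} b). The induction hypothesis gives $P(\xi, \eta) = Q(\xi, \eta) > 0$.
\end{proof}

\section{The Connectedness Conjecture for Smooth Affine Surfaces}

In order to apply Proposition \ref{Segment} to an arbitrary element of $A$, we replace it by a Taylor polynomial that has been lowered slightly.

\begin{lemma}\label{Taylor}
Let $\m$ be the maximal ideal of a point $w \in W$, and suppose that $x, y \in \m$ generate $\m A_{\m}$. For all $g \in A$ and $N \ge 1$, there is a $P \in R[X,Y]$ such that $g - P(x,y) \in \m^{2N}$ and $P(x,y) \le g$ on a neighborhood of $w$ in $W$.
\end{lemma}

\begin{proof}
For each $e$, the monomials of degree $e$ in $x$ and $y$ span $\m^{e} / \m^{e+1}$ over $R$. Hence there is a $T \in R[X,Y]$ with $g - T(x,y) \in \m^{2N+1}$. In $A_{\m}$ we can write
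\[ g - T(x,y) = \sum_{i + j = 2N} c_{ij}\, x^{i} y^{j} \qquad \text{with } c_{ij} \in \m A_{\m}. \]
Near $w$ this is an identity of continuous functions, and the $c_{ij}$ vanish at $w$. So near $w$ we have $\sum |c_{ij}| \le 1$, and therefore $|g - T(x,y)| \le (x^{2} + y^{2})^{N}$. Take $P := T - (X^{2} + Y^{2})^{N}$.
\end{proof}

We can now prove Wagner's theorem.

\begin{theorem}[Wagner]\label{Main}
Let $R$ be a real closed field and $W \subset R^{n}$ a non-singular algebraic set of dimension two. Any two points of $\Sper \mathcal{P}(W)$ with a common center satisfy the connectedness condition, and $\mathcal{P}(W)$ is a Pierce-Birkhoff ring.
\end{theorem}

\begin{proof}
By Theorem \ref{ConnPB}, it suffices to prove the first assertion. Let $A := \mathcal{P}(W)$, $I := \sep \neq A$ and $\p := \sqrt{I}$, and let $\gamma$ be as in Lemma \ref{Sep} c). Let $g_{1}, \ldots, g_{s} \in A \setminus I$. After changing signs, we may assume that all $g_{j}$ are positive at $\alpha$. By Lemma \ref{One} a), we may also assume that $I \neq \p$.

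\medskip
1. \emph{The point $\gamma$ lies in $W$.} The constructible set on which the finitely generated ideal $\p$ vanishes contains $\gamma$. By (F2), it also contains a point $w \in W$, so $\p$ is contained in the maximal ideal $\m$ of $w$. The ring $A_{\m}$ is regular of dimension at most two. Its localization $A_{\p}$ is regular as well, and has dimension at least two by Lemma \ref{One} b). Hence $\p = \m$ and $\dim A_{\m} = 2$. Since $A / \m = R$ has only one ordering, $\gamma = w$.

\medskip
2. \emph{The points $\alpha$ and $\beta$ can be put on a vertical line.} Choose $N \ge 1$ with $\m^{2N} \subset I$, and choose $x, y \in \m$ generating $\m A_{\m}$. They also generate the non-zero maximal ideal of $A / I = A_{\m} / I A_{\m}$, so one of them, say $x$, is not in $I$. If $0 \neq F \in R[X]$, then $F(x) = x^{e} u$ with $e \ge 0$ and $u \notin \m$. By Lemma \ref{Sep} b), applied to $x$ and to $u$, the element $F(x)$ has the same non-zero sign at $\alpha$ and at $\beta$. Thus $k(\alpha)$ and $k(\beta)$ both contain the field $R(x)$ and induce the same ordering on it. By (F4), they embed over $R(x)$ into one real closed field $K$. The two resulting homomorphisms $A \rightarrow K$ are points $a, b \in W_{K}$ which represent $\alpha, \beta$ and satisfy $x(a) = x(b) =: \xi$. Let $J \subset K$ be the closed interval with endpoints $y(a)$ and $y(b)$.

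\medskip
3. \emph{The $g_{j}$ are positive on the segment from $a$ to $b$.} Let $P_{j}$ be the polynomial given by Lemma \ref{Taylor} for $g_{j}$ and $N$. Then $P_{j}(x,y) \equiv g_{j}$ modulo $I$, so $P_{j}(x,y)$ lies outside $I$ and is positive at $\alpha$ by Lemma \ref{Sep} b). By Proposition \ref{Segment}, $P_{j}$ is positive on $\{ \xi \} \times J$.

Let $\psi\colon D \rightarrow U$ be the inverse of the chart $(x,y)$ from (F5), where $D$ is a disc and $U$ is an open neighborhood of $w$ in $W$. We shrink $D$ so that $P_{j}(x,y) \le g_{j}$ on $U$ for all $j$. For some $\varepsilon > 0$ in $R$, the set $U$ contains all $z \in W$ with $\varepsilon - \| z - w \|^{2} > 0$. This polynomial in $z$ is positive at $w = \gamma$, hence at $\alpha$ and $\beta$, and so $a, b \in U_{K}$. The convex set $D_{K}$ therefore contains $\{ \xi \} \times J$, and
\[ c\colon J \rightarrow W_{K}, \qquad c(\eta) := \psi_{K}(\xi, \eta), \]
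is a continuous semialgebraic path joining $a$ and $b$. By (F1),
\[ g_{j}(c(\eta)) \ge P_{j}(\xi, \eta) > 0 \qquad \text{for all } \eta \in J \text{ and all } j. \]
Now apply Lemma \ref{Path} to $S := \{ z \in W \mid g_{1}(z) > 0, \ldots, g_{s}(z) > 0 \}$. It gives a connected subset of $\Sper A$ which contains $\alpha$ and $\beta$ and on which every $g_{j}$ is positive.
\end{proof}

\end{document}
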